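\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal C}
\newcommand{\mf}{\mathcal F}
\newcommand{\mo}{\mathcal O}
\newcommand{\Cbar}{\overline C}
\newcommand{\Fbar}{\overline F}
\newcommand{\Kbar}{\overline K}
\newcommand{\ql}{\mathbb Q_\ell}
\newcommand{\zl}{\mathbb Z_\ell}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{$\ell$-independence of the trace of local monodromy\\ from stable reduction of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

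\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.~Kato's theorem that an element of Vidal's ramified part has an integral, $\ell$-independent alternating trace on the $\ell$-adic cohomology of a variety. The proof is an induction on dimension based on the stable reduction theorem for curves. It uses no alterations, log geometry or compatible systems.
\end{abstract}

\section{Introduction}

Let $X$ be a variety over a henselian discrete valuation field $K$, and let $\sigma$ lie in the inertia group. A theorem of Ochiai \cite[Theorem B]{O} says that
$$
\tr(\sigma,H^*_c(X_{\Kbar},\ql))=\sum_q(-1)^q\tr(\sigma,H^q_c(X_{\Kbar},\ql))
$$
is the same integer for all primes $\ell$ other than the residue characteristic. Vidal allowed $\sigma$ to be composed with an automorphism of finite order \cite[Proposition 4.2]{V1}. She also treated families of curves \cite[Proposition 2.2.1]{V2}. There $K$ is the function field of the base, and the inertia group is replaced by the \emph{ramified part} $E_{K/S}$ of the absolute Galois group, which collects the inertia groups of all valuations over a given scheme $S$ (Definition \ref{ramified}).

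H.~Kato \cite[Theorem 1.1]{K} extended this to families of any dimension. We give a new proof of his theorem, in the following form.

\begin{thm}\label{main}
Let $K$ be a field and $\spec K\to S$ a morphism of schemes. Let $X$ be a separated $K$-scheme of finite type with an action of a finite group $G$ over $K$. For all $g\in G$ and $\sigma\in E_{K/S}$, the number
$$
\tr((g,\sigma),H^*_c(X_{\Kbar},\ql))
$$
is an integer, and it is the same for all primes $\ell$ invertible on $S$.
\end{thm}

We also prove the finer version \cite[Theorem 6.1]{K}, in which $G$ may act on $K$ and the eigenvalues are shown to be roots of unity (Corollary \ref{semilinear}).

Kato assumes that $S$ is excellent noetherian of dimension at most $2$, that $K$ is finitely generated over a residue field of $S$, and that the action is admissible. He uses equivariant alterations and resolution of surfaces to reach a tower of nodal curves, and then log \'etale cohomology to compute the trace. In the appendix to \cite{K}, Lu and Zheng remove these assumptions, so the generality of Theorem \ref{main} is due to them. They deduce it from the stability of compatible systems under direct images \cite{Z} and from a valuative criterion \cite[Corollary 1.3]{LZ}, whose proof uses equivariant alterations and absolute purity. Guignard's later refinement of results of this kind \cite{G} also rests on equivariant alterations.

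Our strategy is to use the freedom in the choice of $K$ to run an induction. After shrinking $X$, we map it $g$-equivariantly to an open subset $U$ of the affine line, with generic fiber $X_\eta$ of smaller dimension. For a suitable Galois cover $V\to U$ with group $\Gamma$, we prove
\begin{multline}\label{product}
\tr((g,\sigma),H^*_c(X_{\Kbar},\ql))\\
=\frac1{|\Gamma|}\sum_{\gamma}
\tr((\gamma,\sigma),H^*_c(V_{\Kbar},\ql))\cdot
\tr((g,\tilde\gamma),H^*_c(X_{\bar\eta},\ql)).
\end{multline}
Here $\gamma$ runs over the elements of $\Gamma$ that lift to an inertia element $\tilde\gamma$ for some valuation of $K(t)$. The second factor is covered by the induction hypothesis over $K(t)$. The first factor concerns a curve, and we compute it on the stable model. That model is canonical, so automorphisms extend to it. No model or compactification of $X$ is constructed.

The closest earlier argument is Vidal's study of wild ramification under direct images \cite[Section 3]{V2}, which develops a method of Deligne and Illusie \cite{I}; see also the account in \cite[Section 3]{Y}. The fibration into curves, the shape of the formula, and the vanishing of the terms outside the ramified part all appear there, for Brauer traces of pro-$p$ elements on sheaves with finite coefficients. What we add is Proposition \ref{formula}, an exact formula for all inertia elements and for $\ell$-adic sheaves whose monodromy may be infinite. It lets the case of curves imply the general case, and it gives quasi-unipotence as well. We prove the case of curves directly, so the theorems of Ochiai and Vidal are not used. Besides stable reduction, we need only basic valuation theory and the standard formalism of \'etale cohomology, including duality and the Lefschetz formula for curves.

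Section \ref{inertia} contains preliminaries on the ramified part. Section \ref{curves} treats curves, and Section \ref{sheaves} establishes the trace formula. The induction is carried out in Section \ref{indep}.

\paragraph{Conventions}
It suffices to compare two primes at a time. We therefore fix an integer $N\geq2$ and let $\ell$ range over its prime factors. \emph{All fields, valuation rings and schemes are over $\zz[1/N]$.} We write $\Kbar$ for an algebraic closure of $K$ and put $G_K=\Aut(\Kbar/K)$; a separable closure gives the same group and the same cohomology. Groups act on rings on the left, and on cohomology by pullback. A trace on $H^*$ or on a complex is an alternating sum. A linear map is \emph{quasi-unipotent} if its eigenvalues are roots of unity.

\section{Vidal's ramified part and inertial automorphisms}\label{inertia}

\begin{defn}\label{ramified}
\begin{enumerate}
\item (\cite[Definition 2.1]{K}) Let $\spec K\to S$ be a morphism. Consider a strictly henselian valuation ring over $S$ with fraction field $F$, an $S$-morphism $\spec F\to\spec K$, and a compatible embedding $\Kbar\to\Fbar$. The set $E_{K/S}\subset G_K$ is the closure of the union of the images of $G_F\to G_K$, over all such data.
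\item An automorphism of a field $F$ is \emph{inertial at} a valuation ring $\mo$ of $F$ if it maps $\mo$ onto itself and induces the identity on the residue field. It is \emph{inertial} if such an $\mo$ exists. We write $E_K\subset G_K$ for the set of elements that are inertial on $\Kbar$.
\end{enumerate}
\end{defn}

Powers and conjugates of an inertial automorphism are inertial, and so is its restriction to a subfield that it maps onto itself. An inertial automorphism fixes the roots of unity of $\ell$-power order, because they inject into the residue field.

\begin{lem}\label{on E}
\begin{enumerate}
\item The set $E_K$ is closed and contains $E_{K/S}$.
\item Let $F\subset\Kbar$ be a normal extension of $K$. Every inertial $K$-automorphism of $F$ lifts to $E_K$.
\item Every element of $E_K$ lifts to $E_{K(t)}$.
\end{enumerate}
\end{lem}

These facts are known; for the closedness see \cite{P}.

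\begin{proof}
1. Regard subsets of $\Kbar$ as points of $\{0,1\}^{\Kbar}$. The pairs $(\sigma,\mo)$ such that $\mo$ is a valuation ring of $\Kbar$ at which $\sigma$ is inertial form a closed subset of the compact space $G_K\times\{0,1\}^{\Kbar}$. Indeed, each defining condition involves the value of $\sigma$ at no more than one element, and the membership in $\mo$ of finitely many elements. So the projection $E_K$ of this subset is closed.

A strictly henselian valuation ring of $F$ has a unique extension to $\Fbar$, and the residue extension is purely inseparable. Hence every element of $G_F$ is inertial, and so is its restriction to $\Kbar$. This gives $E_{K/S}\subset E_K$.

2. Let $\gamma$ be inertial at $\mo$. Extend $\gamma$ to $\tau\in G_K$, and $\mo$ to a valuation ring $\overline{\mo}$ of $\Kbar$. The group $G_F$ acts transitively on the extensions of $\mo$, and the stabilizer of $\overline{\mo}$ maps onto the automorphism group of the residue extension \cite[V, \S2.3 and VI, \S8.6]{B}. Multiplying $\tau$ by an element of $G_F$, we can thus make it inertial at $\overline{\mo}$.

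3. Let $\sigma$ be inertial at $(\mo,\mathfrak m)$. Its extension to $\Kbar(t)$ fixing $t$ is inertial at the Gauss valuation ring $\mo[t]_{\mathfrak m\mo[t]}$. Apply 2 to $\Kbar(t)/K(t)$.
\end{proof}

\begin{lem}\label{linear}
\begin{enumerate}
\item The quasi-unipotent elements of $\GL_n(\ql)$ have only finitely many traces.
\item If the trace takes only countably many values on a compact subgroup $B$ of $\GL_n(\ql)$, then every element of $B$ is quasi-unipotent.
\end{enumerate}
\end{lem}

\begin{proof}
1. Only finitely many roots of unity have degree at most $n$ over $\ql$.

2. Let $u\in B$. Replacing $u$ by a power, we may assume $u\in1+\ell^2M_n(\zl)$. Then $u^x=\exp(x\log u)$ lies in $B$ for $x\in\zl$, and $\tr(u^x)$ is a power series in $x$ converging on $\zl$. It takes some value infinitely often, so it is constant by Strassmann's theorem. Thus $\tr(u^m)=n$ for all $m\geq0$, and $u$ is unipotent.
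\end{proof}

\section{Stable reduction and nodal curves}\label{curves}

We recall the stable reduction theorem. Let $\mo$ be a valuation ring whose fraction field $\Omega$ is algebraically closed. Then $\mo$ is strictly henselian and its residue field $k$ is algebraically closed. Let $\Cbar$ be a smooth proper connected curve over $\Omega$, and $D$ a finite set of at least three closed points. \emph{The pair $(\Cbar,D)$ extends to a stable pointed curve $\mc$ over $\mo$, and isomorphisms of such pairs extend uniquely to their stable models.} This is the valuative criterion for the proper Deligne--Mumford stack of stable pointed curves \cite{DM}, \cite[Theorem 2.7]{Kn}; see also \cite{T}. No extension of $\Omega$ is needed, since the stack has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB}.

The model $\mc$ is proper, flat and finitely presented over $\mo$, and its closed fiber is a connected nodal curve. At a node, $\mc$ is \'etale locally of the form
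\begin{equation}\label{node}
\spec\mo[u,v]/(uv-a)
\end{equation}
with $a$ a nonzero element of the maximal ideal \cite[Tag 0CBY]{St}. This ring is the intersection of $\mo[u^{\pm1}]$ and $\mo[v^{\pm1}]$ in $\Omega[u^{\pm1}]$, so the integral scheme $\mc$ is normal.

\begin{prop}[cf.\ {\cite[Sections 2 and 3]{V2}}]\label{curve}
Let $\sigma$ be an inertial automorphism of an algebraically closed field $\Omega$. Let $C=\Cbar\setminus D$ with $(\Cbar,D)$ as above, and let $\tau$ be a $\sigma$-semilinear automorphism of $C$.
\begin{enumerate}
\item The number $\tr(\tau,H^*_c(C,\ql))$ is an integer independent of $\ell$.
\item If it is nonzero, then $\tau$ is inertial on the function field $\Omega(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be inertial at $\mo$, and let $\mc$ be the stable model over $\mo$. We may view $\tau$ as an isomorphism between $(\Cbar,D)$ and its base change by $\sigma$, so it extends to $\mc$. It acts $k$-linearly on the closed fiber $Y$. Let $\widetilde Y$ be the normalization of $Y$ and $\Delta$ its dual graph. We omit the coefficients $\ql$.

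1. We first recover Grothendieck's orthogonality theorem \cite[IX, 2.4]{SGA7} in this setting. Proper base change gives an equivariant ring homomorphism $H^*(Y)=H^*(\mc)\to H^*(\Cbar)$. It is injective on $H^1$, because a connected finite \'etale cover of the normal scheme $\mc$ stays connected over $\Cbar$. With $W=H^1(\Delta)$, the normalization gives
$$
0\to W\to H^1(Y)\to H^1(\widetilde Y)\to0,\qquad H^2(Y)=H^2(\widetilde Y).
$$
Hence $W$ is orthogonal to $H^1(Y)$ under cup product. Moreover
$$
\dim W+\dim H^1(Y)=2p_a(Y)=\dim H^1(\Cbar).
$$
Poincar\'e duality on $\Cbar$ therefore identifies $H^1(\Cbar)/H^1(Y)$ with $\Hom(W,\ql(-1))$. Now $\tau$ acts trivially on $\ql(-1)$, and its action on $W$ has finite order and is defined over $\qq$. So it has the same trace on $W$ and on this quotient, and
$$
\tr(\tau,H^*(\Cbar))=2-2\tr(\tau,W)-\tr(\tau,H^1(\widetilde Y)).
$$
For a node $y$ fixed by $\tau$, put $\epsilon_y=-1$ if $\tau$ exchanges the two branches, and $\epsilon_y=1$ otherwise. Let $c$ be the number of $\tau$-stable irreducible components of $Y$. The cochain complex of $\Delta$ gives $1-\tr(\tau,W)=c-\sum_y\epsilon_y$. Since $\tau$ has trace $c$ on both $H^0(\widetilde Y)$ and $H^2(\widetilde Y)$, we obtain
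\begin{equation}\label{lefschetz}
\tr(\tau,H^*_c(C))=\tr(\tau,H^*(\widetilde Y))-2\sum_y\epsilon_y-|D^\tau|.
\end{equation}
By the Lefschetz formula, the first term on the right is the intersection number of the graph of $\tau$ with the diagonal in $\widetilde Y\times_k\widetilde Y$. This proves 1.

2. One of the three terms on the right of (\ref{lefschetz}) is nonzero. In each case $\tau$ fixes a closed point $y$ of $Y$; for the last term, specialize a point of $D^\tau$. We look for a $\tau$-stable component $Z$ of the closed fiber and a smooth closed point $z$ of $Z$ fixed by $\tau$. If $y$ is smooth on $Y$, take $z=y$.

If $y$ is a node, we first blow up. In the notation of (\ref{node}), the connected component through $y$ of the singular subscheme of $\mc/\mo$ is $\spec\mo/(a)$, defined by $u=v=0$. It is $\tau$-stable, so $\sigma(a)\mo=a\mo$. Write $a=b^2$. Then $\sigma(b)\mo=b\mo$, so $\tau$ lifts to the blowup of $\mc$ along the subscheme $u=v=b=0$. With $s=b/u$, the blowup of (\ref{node}) has the two charts
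$$
\spec\mo[u,s]/(us-b),\qquad\spec\mo[v,s^{-1}]/(vs^{-1}-b).
$$
So it is again nodal, and the fiber over $y$ is a $\tau$-stable component $Z\cong\mathbb P^1_k$. We replace $\mc$ by this blowup and take for $z$ a fixed point of $\tau$ on $\mathbb P^1_k$.

Let $R$ be the local ring of $\mc$ at the generic point of $Z$. Near that point $\mc$ is \'etale over $\mathbb A^1_{\mo}$. Thus $R$ is essentially \'etale over the Gauss valuation ring, and hence is a valuation ring of $\Omega(C)$ \cite[Tag 0ASJ]{St}. Its residue field is $k(Z)$. The inverse image in $R$ of the discrete valuation ring $\mo_{Z,z}\subset k(Z)$ is a $\tau$-stable valuation ring of $\Omega(C)$. It dominates $\mo$ and has residue field $k$, so $\tau$ is inertial at it.
\end{proof}

\section{Monodromy action on the cohomology of a lisse sheaf}\label{sheaves}

Let $K$ be a field and $U$ a nonempty open subscheme of $\mathbb A^1_K\setminus\{0,1\}$, with geometric generic point $\bar\eta=\spec\overline{K(t)}$. By a \emph{cover} we mean a connected finite \'etale Galois cover $V\to U$ with a lift of $\bar\eta$. Its group $\Gamma$ is a quotient of $G_{K(t)}$, and we write $E_\Gamma\subset\Gamma$ for the image of $E_{K(t)}$. For $\gamma\in\Gamma$ and $\sigma\in E_K$, put
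$$
\lambda_V(\gamma,\sigma)=\tr((\gamma,\sigma),H^*_c(V_{\Kbar},\ql)).
$$
This is a class function of $\gamma$.

\begin{lem}\label{support}
The number $\lambda_V(\gamma,\sigma)$ is an integer independent of $\ell$. It vanishes unless $\gamma\in E_\Gamma$.
\end{lem}

\begin{proof}
It is the sum of the traces on the connected components $C$ of $V_{\Kbar}$ that are stable under $(\gamma,\sigma)$. Each $C$ has points at infinity above $0$, $1$ and $\infty$, so Proposition \ref{curve} applies. If the sum is nonzero, then $(\gamma,\sigma)$ is inertial on some $\Kbar(C)$. Its restriction $\gamma$ to $K(V)$ is then inertial, and $\gamma\in E_\Gamma$ by Lemma \ref{on E}.2.
\end{proof}

The next lemma is the computation with noncommutative traces from Grothendieck's proof of the trace formula. We use the following standard facts, for which see \cite[Rapport, \S4]{SGA4h} and \cite[XVII, 5.2]{SGA4}.
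\begin{itemize}
\item[(a)] Let $R$ be a finite $\zz/\ell^m$-algebra, not necessarily commutative, and $\mathcal G$ a sheaf of right $R$-modules on $U_{\Kbar}$, locally free of finite rank. Then $R\Gamma_c(U_{\Kbar},\mathcal G)$ is represented by a bounded complex $P$ of finitely generated projective $R$-modules. For a left $R$-module $A$, we have functorially $R\Gamma_c(U_{\Kbar},\mathcal G\otimes_RA)\cong P\otimes_RA$.
\item[(b)] Let $\mf$ be a lisse torsion-free $\zl$-sheaf on $U$ with an endomorphism $g$. The trace of $(g,\sigma)$ on $H^*_c(U_{\Kbar},\mf\otimes\ql)$ lies in $\zl$, and reduces modulo $\ell^n$ to the trace on $R\Gamma_c(U_{\Kbar},\mf/\ell^n)$.
\end{itemize}

\begin{lem}\label{congruence}
Let $\mf$ and $g$ be as in {\rm(b)}, put $M=\mf_{\bar\eta}$, and let $V$ be a cover on which $\mf/\ell^n$ is constant. Let $z_\gamma$ be the order of the centralizer of $\gamma$ in $\Gamma$. Then $\lambda_V(\gamma,\sigma)/z_\gamma\in\zl$, and
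$$
\tr((g,\sigma),H^*_c(U_{\Kbar},\mf\otimes\ql))\equiv
\sum_{[\gamma]}\frac{\lambda_V(\gamma,\sigma)}{z_\gamma}\tr(g\gamma,M/\ell^n)\pmod{\ell^n},
$$
where $[\gamma]$ runs over the conjugacy classes of $\Gamma$.
\end{lem}

\begin{proof}
Put $\Lambda=\zz/\ell^m$ with $m=n+v_\ell(|\Gamma|)$, and $R=\Lambda[\Gamma]$. Write $p\colon V\to U$ for the cover. With the right action $x\cdot\gamma=\gamma^{-1}x$, the sheaf $p_*\Lambda$ is locally free of rank one over $R$, and $\mf/\ell^n\cong p_*\Lambda\otimes_RM/\ell^n$ on $U$. Take $P$ as in (a) for $p_*\Lambda$, and represent $\sigma$ by an $R$-linear chain map of $P$.

Make each $P^i$ free by adding a complement on which $\sigma$ acts as zero. Let $\theta\in R$ be the alternating sum over $i$ of the sums of the diagonal entries of the resulting matrices. Let $a_\gamma\in\Lambda$ be the sum of the coefficients of $\theta$ over the class of $\gamma$. If $A$ is a left $R$-module that is finite free over a quotient of $\Lambda$, and $h$ is an $R$-linear endomorphism of $A$, then
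\begin{equation}\label{nc}
\tr(\sigma\otimes h,P\otimes_RA)=\tr(h\theta,A)=\sum_{[\gamma]}a_\gamma\tr(h\gamma,A).
\end{equation}

First take $A=R$ and $h(x)=x\delta^{-1}$ with $\delta\in\Gamma$. The map $x\mapsto\gamma x\delta^{-1}$ has trace $z_\delta$ if $\gamma$ is conjugate to $\delta$, and $0$ otherwise. By (b) for $p_*\zl$, equation (\ref{nc}) reads $\lambda_V(\delta,\sigma)\equiv z_\delta a_\delta\pmod{\ell^m}$. So $\lambda_V(\delta,\sigma)/z_\delta$ lies in $\zl$ and is congruent to $a_\delta$ modulo $\ell^n$. Now take $A=M/\ell^n$ and $h=g$, and apply (b) to $\mf$.
\end{proof}

The cover in Lemma \ref{congruence} grows with $n$. By Lemma \ref{support}, however, only inertial elements contribute, and for them a single cover will suffice.

\begin{prop}\label{formula}
Let $\mf$ be a lisse $\ql$-sheaf on $U$ with an automorphism $g$ of finite order. Assume that every element of $E_{K(t)}$ is quasi-unipotent on $\mf_{\bar\eta}$.
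\begin{enumerate}
\item For every sufficiently large cover $V$, the function $\tau\mapsto\tr(g\tau,\mf_{\bar\eta})$ on $E_{K(t)}$ factors through a function $\chi$ on $E_\Gamma$, and for all $\sigma\in E_K$ we have
\begin{equation}\label{exact}
\tr((g,\sigma),H^*_c(U_{\Kbar},\mf))=\frac1{|\Gamma|}\sum_{\gamma\in E_\Gamma}\lambda_V(\gamma,\sigma)\chi(\gamma).
\end{equation}
\item Every $\sigma\in E_K$ is quasi-unipotent on each $H^i_c(U_{\Kbar},\mf)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Choose a lattice $M\subset\mf_{\bar\eta}$ stable under $g$ and $G_{K(t)}$. As $g$ has finite order and commutes with $G_{K(t)}$, the maps $g\tau$ with $\tau\in E_{K(t)}$ are quasi-unipotent. By Lemma \ref{linear}.1 their traces form a finite subset of $\zl$, which injects into $\zz/\ell^e$ for some $e$. Let $V$ be any cover trivializing $M/\ell^e$. The image of $\tau\in E_{K(t)}$ in $\Gamma$ determines $\tr(g\tau,M)$ modulo $\ell^e$, and hence exactly. This defines $\chi$. We extend it by zero to a class function $\Gamma\to\zl$.

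Given $n$, choose a cover $V'$ that dominates $V$ and trivializes $M/\ell^n$. Let $\pi\colon\Gamma'\to\Gamma$ be the projection. If $\lambda_{V'}(\gamma',\sigma)\neq0$, then $\gamma'$ lifts to $E_{K(t)}$ by Lemma \ref{support}, so $\tr(g\gamma',M/\ell^n)$ is the reduction of $\chi(\pi\gamma')$. By Lemma \ref{congruence}, the left side of (\ref{exact}) is congruent modulo $\ell^n$ to
\begin{equation}\label{level}
\sum_{[\gamma']}\frac{\lambda_{V'}(\gamma',\sigma)}{z_{\gamma'}}\chi(\pi\gamma')
=\frac1{|\Gamma'|}\sum_{\gamma'\in\Gamma'}\lambda_{V'}(\gamma',\sigma)\chi(\pi\gamma').
\end{equation}
Since $H^q_c(V_{\Kbar},\ql)=H^q_c(V'_{\Kbar},\ql)^{\ker\pi}$, the average of $\lambda_{V'}(\gamma',\sigma)$ over $\gamma'\in\pi^{-1}(\gamma)$ is $\lambda_V(\gamma,\sigma)$. So (\ref{level}) equals the right side of (\ref{exact}). As $n$ is arbitrary, (\ref{exact}) follows.

2. We have $H^0_c=0$, as $U$ is an affine curve. The space $H^2_c$ is a $G_{K(t)}$-equivariant quotient of $\mf_{\bar\eta}(-1)$, so every $\sigma\in E_K$ is quasi-unipotent on it by Lemma \ref{on E}.3. The values of $\chi$ are sums of roots of unity. Hence (\ref{exact}) with $g=1$ shows that every element of $E_K$ has a trace on $H^1_c$ that is algebraic over $\qq$. The closed subgroup generated by $\sigma$ lies in $E_K$, so Lemma \ref{linear}.2 applies to its image in $\GL(H^1_c)$.
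\end{proof}

\section{$\ell$-independence}\label{indep}

By Lemma \ref{on E}.1, the following statement contains Theorem \ref{main}.

\begin{thm}\label{induction}
Let $K$ be a field, $X$ a separated $K$-scheme of finite type, and $g$ a $K$-automorphism of $X$ of finite order. For every $\sigma\in E_K$,
\begin{enumerate}
\item $(g,\sigma)$ is quasi-unipotent on each $H^q_c(X_{\Kbar},\ql)$;
\item $\tr((g,\sigma),H^*_c(X_{\Kbar},\ql))$ is an integer independent of $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $d=\dim X$, for all fields $K$ at once. If $d\leq0$, the cohomology is the permutation representation on the finite set $X(\Kbar)$, and both assertions are clear.

Let $d>0$. By the excision sequence and the induction hypothesis, we may remove from $X$ any $g$-stable closed subset of dimension less than $d$. Intersecting the translates of a dense affine open subset, we may thus assume $X=\spec A$. The ring of invariants $A^g$ is finitely generated over $K$, and $A$ is finite over it. Noether normalization for $A^g$ gives a finite $g$-invariant morphism $X\to\mathbb A^d_K$. Its first coordinate $f\colon X\to\mathbb A^1_K$ has fibers of dimension less than $d$.

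Choose a nonempty open $U\subset\mathbb A^1_K\setminus\{0,1\}$ on which the finitely many nonzero sheaves $\mf^j_\ell=R^jf_!\ql$ are lisse. Removing finitely many fibers, we may assume $X=f^{-1}(U)$. Then $g$ acts on each $\mf^j_\ell$, and we have a spectral sequence
$$
H^i_c(U_{\Kbar},\mf^j_\ell)\Rightarrow H^{i+j}_c(X_{\Kbar},\ql),
$$
equivariant for $g$ and $G_K$. The stalk of $\mf^j_\ell$ at $\bar\eta$ is $H^j_c(X_{\bar\eta},\ql)$. By the induction hypothesis for the generic fiber $X_\eta$ over $K(t)$, each $\mf^j_\ell$ satisfies the assumption of Proposition \ref{formula}.

Proposition \ref{formula}.2 shows that $\sigma$ is quasi-unipotent on each $H^q_c(X_{\Kbar},\ql)$. Since $g$ has finite order and commutes with $\sigma$, assertion 1 follows.

Next choose one cover $V$ that is sufficiently large for all the $\mf^j_\ell$, and a lift $\tilde\gamma\in E_{K(t)}$ of each $\gamma\in E_\Gamma$. The alternating sum over $j$ of the formulas (\ref{exact}) is (\ref{product}):
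$$
\tr((g,\sigma),H^*_c(X_{\Kbar},\ql))
=\frac1{|\Gamma|}\sum_{\gamma\in E_\Gamma}\lambda_V(\gamma,\sigma)\tr((g,\tilde\gamma),H^*_c(X_{\bar\eta},\ql)).
$$
By Lemma \ref{support} and the induction hypothesis, the right side is a rational number independent of $\ell$. The left side is an algebraic integer by assertion 1. This proves assertion 2.
\end{proof}

Finally we let the finite group act on the base field, as in \cite[Theorem 6.1]{K}.

\begin{cor}\label{semilinear}
Let a finite group $G$ act compatibly on a field $K$ and on a separated $K$-scheme $X$ of finite type. Put $K_0=K^G$, and let $\spec K_0\to S$ be a morphism. Suppose that $g\in G$ and $\sigma\in E_{K_0/S}$ induce the same automorphism of $K$. Then $(g,\sigma)$ is quasi-unipotent on each $H^q_c(X\times_K\Kbar,\ql)$, and its alternating trace is an integer independent of the prime $\ell$ invertible on $S$.
\end{cor}

\begin{proof}
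Put $K_1=K^g$ and $r=[K:K_1]$. The element $\sigma$ fixes $K_1$ and is inertial by Lemma \ref{on E}.1, so $\sigma\in E_{K_1}$. The scheme $X\times_{K_1}\Kbar$ is a disjoint union of $r$ pieces, indexed by the $K_1$-embeddings of $K$ in $\Kbar$. The automorphism $(g,\sigma)$ preserves the piece $X\times_K\Kbar$ and induces the given action on it. It commutes with $(g,1)$, which permutes the pieces transitively. Hence
$$
H^q_c(X\times_{K_1}\Kbar,\ql)\cong H^q_c(X\times_K\Kbar,\ql)^{\oplus r},
$$
compatibly with $(g,\sigma)$. Theorem \ref{induction} for $X$ over $K_1$ gives the quasi-unipotence, and shows that the alternating trace is a rational number independent of $\ell$. It is also an algebraic integer, and therefore an integer.
\end{proof}

\end{document}
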